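\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\NN}{\mathcal N}
\newcommand{\SF}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Global stabilization of Navier--Stokes equations\\ by linear boundary feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $y_e$ be a smooth equilibrium of the Navier--Stokes system in a bounded domain of $\R^d$, $d=2,3$, with no net flux through any boundary component. At every Reynolds number, a static linear boundary feedback $u=\sum_{j=1}^N\ip{Y-y_e}{\psi_j}g_j$ stabilizes $y_e$, at any prescribed exponential rate, from any prescribed ball of initial data. A single linear feedback of infinite rank does so from all initial data. The proof shows that, on any open part of the boundary, feedbacks of this form reproduce the action of nonlinear dynamic stabilizing controllers.
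\end{abstract}

\section{Introduction}

Let $\OO\subset\R^d$, $d=2,3$, be a bounded connected open set with smooth boundary. We study the controlled flow
\begin{equation}\label{NS}
\begin{array}{ll}
\partial_tY-\nu\Delta Y+(Y\cdot\nabla)Y=\nabla p+f_e,\quad \nabla\cdot Y=0&\text{in }(0,\infty)\times\OO,\\[1mm]
Y=y_e+u&\text{on }(0,\infty)\times\partial\OO,
\end{array}
\end{equation}
where $\nu>0$ and $y_e\in C^\infty(\overline\OO)$ is a steady solution for $u=0$. The only assumption on $y_e$ is that its flux through each component of $\partial\OO$ vanishes. This is automatic if $\partial\OO$ is connected or if $y_e$ is tangent to it. The deviation $y=Y-y_e$ satisfies
\begin{equation}\label{NSy}
\partial_ty-\nu\Delta y+\dv(y\otimes y+y\otimes y_e+y_e\otimes y)=\nabla p,\quad\nabla\cdot y=0,\quad y|_{\partial\OO}=u.
\end{equation}

Barbu \cite{B} proposed an explicit stabilizing controller of the form
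\begin{equation}\label{form}
u(t,x)=\sum_{j=1}^N\Big(\int_\OO y(t)\cdot\psi_j\Big)\,g_j(x),\qquad x\in\partial\OO .
\end{equation}
Such a law is static, linear and of finite rank. It is designed for the linearized system, and its effect on \eqref{NSy} is established only for small data. The flows that one wants to bring back to $y_e$ are, however, usually far from it. We ask whether the restriction to small data is the price of linearity.

It is not. Theorem \ref{T1} states that, for every $R$, some controller \eqref{form} with smooth $\psi_j,g_j$ stabilizes \eqref{NSy} from all data of size at most $R$. Theorem \ref{T2} gives one linear feedback, with $N=\infty$, which works for data of every size. For $d=3$, both include the global existence of the closed loop solution in a Serrin class. They rest on Theorem \ref{T3}: on any open part of the boundary, a nonlinear dynamic controller which stabilizes a ball can be replaced by a controller \eqref{form} with almost the same trajectories.

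The reason is that the fluid can carry out the nonlinear operations of the controller. If $\psi$ is solenoidal and compactly supported, then
\[
\frac d{dt}\ip y\psi-\nu\ip y{\Delta\psi}=\ip{y\otimes y+y\otimes y_e+y_e\otimes y}{\nabla\psi}.
\]
In a very small cell next to the wall, the flow is almost steady. There the \emph{linear} measurement $-\nu\ip y{\Delta\psi}$ returns a \emph{quadratic} quantity. If a signal $c(t)$ is fed into the cell by a weak jet, one reads $c(t)^2$. Cells of decreasing sizes then compute polynomials, and other cells store the internal state of the controller.

Local boundary stabilization has a large literature; see in particular Fursikov \cite{F}, Barbu, Lasiecka and Triggiani \cite{BLT}, Raymond \cite{R1}, and Badra and Takahashi \cite{BT}. Lasiecka, Priyasad and Triggiani \cite{LPT} obtained static finite-dimensional feedbacks for $d=3$ in spaces close to $L^3$, where no compatibility conditions arise. We use such spaces for the same reason. These results are local, as is the recent quantitative one of \cite{XXZ} for interior control. For large data, linear feedbacks are known to work when the actuators are spread through the domain \cite{AT,S}, or from the walls of a channel at small Reynolds number \cite{BLK}. To our knowledge, no linear boundary feedback was known to stabilize a general equilibrium beyond a small neighborhood.

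Several ideas come from elsewhere. Large data are removed by flushing the domain, as in the controllability theorems of Coron \cite{C} and of Fursikov and Imanuvilov \cite{FI}. Agrachev and Sarychev \cite{AS} used the quadratic term to enlarge a space of open loop controls. Prescribed dynamics were embedded in parabolic systems by Pol\'a\v cik \cite{P} and Vakulenko \cite{V}, and Tao \cite{T} suggested building circuits from the quadratic interactions of a fluid.

Section 2 contains the statements and Section 3 the proofs. Section 4 treats the Poiseuille flow in a periodic channel. We write $|\cdot|_r$ for the norm of $L^r(\OO)$, $r'$ for the conjugate exponent, $\ip\cdot\cdot$ for the $L^2$ pairing and $H^{s,r}$ for the Bessel potential spaces.

\section{The main results}

\subsection{Notation}

Let $\VV$ be the space of solenoidal fields in $C_c^\infty(\OO)$ and $L^r_\sigma$ its closure in $L^r$, $1<r<\infty$. The Leray projector $\Pi$ is bounded on $H^{s,r}$ for $0\le s\le1$. We use the following facts about $A=-\nu\Pi\Delta$, with domain $W^{2,r}\cap W^{1,r}_0\cap L^r_\sigma$ \cite{G1,G2}. The semigroup $e^{-tA}$ is analytic and decays exponentially on $L^r_\sigma$. Moreover $D(A^{s/2})\subset H^{s,r}\cap L^r_\sigma$ for $0\le s\le2$, with equality if $s<1/r$.

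Fix $0<\ep<1/64$, as small as desired, and put
\[
X=H^{5\ep,d}\cap L^d_\sigma,\qquad W=H^{8\ep,d}\cap L^d_\sigma,\qquad V=H^1\cap L^2_\sigma .
\]
Then $V\subset W\subset X\subset L^{d/(1-5\ep)}$ and $W\subset L^{d/(1-8\ep)}$. The ball $B_R=\{|z|_W\le R\}$ is compact in $X$. We give it the topology of $X$, which coincides on it with that of $L^2$.

The control acts on a nonempty open set $\Gamma\subset\partial\OO$. Let $U$ be the space of fields in $C_c^\infty(\Gamma;\R^d)$ with zero total flux. Let $U_0$ and $U_1$ be its closures in $L^q(\partial\OO)$, $q=(d-1)/(1-6\ep)$, and in $C^2(\partial\OO)$. We denote by $Dg$ the steady Stokes flow with boundary value $g$. The map $D$ is bounded from the zero flux fields of $W^{s-1/r,r}(\partial\OO)$ to $W^{s,r}(\OO)$ for integers $s\ge0$ (see \cite{AG}; the case $s=0$ follows by duality). Interpolation and the Sobolev embedding on $\partial\OO$ give
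\begin{equation}\label{D}
D\in L(U_0,H^{6\ep,d}).
\end{equation}
The field $Ng=(I-\Pi)Dg$ is the gradient of a harmonic function, and $N\in L(U_1,L^\infty)$.

Following \cite{R2}, we write $y=z+Nu$ with $z=\Pi y$, and \eqref{NSy} becomes
\begin{equation}\label{eq}
z'+Az=A\Pi Du-\Pi\dv Q(z,u),\qquad z(0)=z_0,
\end{equation}
where $Q(z,u)=y\otimes y+y\otimes y_e+y_e\otimes y-Nu\otimes Nu$. Subtracting the last term makes $Q$ affine in $u$. It does not change the equation, because
\begin{equation}\label{bern}
\dv(\nabla a\otimes\nabla a)=\tfrac12\nabla|\nabla a|^2\quad\text{if }\Delta a=0 .
\end{equation}
The initial condition prescribes $z_0=\Pi(Y(0)-y_e)$; the rest of $y$ is determined by $u$. For $\psi\in\VV$ we have $\ip y\psi=\ip z\psi$ and $A\psi=-\nu\Delta\psi\in\VV$. Hence
\begin{equation}\label{test}
\ip{Dg}{A\psi}=0\quad\text{for all }g,\qquad \frac d{dt}\ip z\psi=-\ip z{A\psi}+\ip Q{\nabla\psi}.
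\end{equation}

Fix a decay rate $\gamma>0$. For a function $f$ on $(0,T)$, $T\le\infty$, set $\hat f=e^{\beta t}f$, where $\beta=\gamma$ unless stated otherwise. We use the norms
\begin{gather*}
[f]=\sup_t\|f\|_{L^{16}((t,t+1)\cap(0,T))},\qquad \|z\|=\sup_t|\hat z(t)|_X,\\
\|u\|=\inf_{u=u_0+u_1}\Big(\operatorname*{ess\,sup}_t|\hat u_0(t)|_{U_0}+\big[\,|\hat u_1|_{U_1}\big]\Big).
\end{gather*}
A \emph{solution} on $[0,T]$, $T<\infty$, is a pair $(z,u)$ with $z\in C([0,T];X)$ and $\|u\|<\infty$ which satisfies the Duhamel form of \eqref{eq}.

\subsection{Stabilization in the large}

By a \emph{feedback of the form \eqref{form}} we mean an operator $Fz=\sum_{j\le N}\ip z{\psi_j}g_j$ with real $\psi_j\in\VV$ and $g_j\in U$.

\begin{theorem}\label{T1}
Let $\Gamma=\partial\OO$. For all $R,\gamma>0$ there are a feedback $F$ of the form \eqref{form} and a constant $C$ with the following property. For each $z_0\in B_R$, system \eqref{eq} with $u=Fz$ has a unique solution. It is global, and
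\begin{equation}\label{decay}
\|Y(t)-y_e\|_{H^{8\ep,d}}+|u(t)|_{U_1}\le Ce^{-\gamma t}|z_0|_W,\qquad t\ge0.
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Let $\Gamma=\partial\OO$ and $\gamma>0$. There are feedbacks $F_n$ of the form \eqref{form} and numbers $0<\delta_n\le2^{-n}$ such that the linear operator
\[
Fz=\lim_{n\to\infty}F_nz,\qquad D(F)=\{z\in X:\ \text{the limit exists in }U_0\},
\]
has the following properties.
\begin{itemize}
\item[\rm(a)] $V\subset D(F)$, and $F:V\to U_0$ is compact.
\item[\rm(b)] For every $z_0\in W$, system \eqref{eq} has a global solution with $z(t)\in D(F)$ and $u(t)=Fz(t)$ for almost all $t$. There is a nondecreasing function $C$ such that
\[
\sup_{t\ge0}e^{\gamma t}|z(t)|_X+\|u\|\le C(|z_0|_W)\,|z_0|_W .
\]
\item[\rm(c)] This solution is the limit of the closed loop solutions for $F_n$, uniformly for $z_0$ in bounded sets of $W$. It satisfies $\|u-F_nz\|=O(\delta_n)$, and on each interval $[0,T]$ it is the only solution starting from $z_0$ with this property.
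\end{itemize}
\end{theorem}

\begin{remark}
If $d=2$ and $y_e=0$ on $\partial\OO$, all uncontrolled flows of finite energy eventually enter, and remain in, one ball of $V$. Thus a single feedback of finite rank, switched on at any sufficiently late time, stabilizes each of them.
\end{remark}

\begin{remark}
These are existence results, and we give no useful bound on $N$ or on the gains. In Theorem \ref{T2} we do not claim that $F$ is bounded on $X$. Uniqueness is proved only in the class stated in (c), and the estimate loses $3\ep$ derivatives. Theorem \ref{T1} has neither restriction.
\end{remark}

\subsection{Controllers supported in a part of the boundary}

Now let $\Gamma$ be arbitrary. A \emph{controller} is a law
\begin{equation}\label{ctrl}
u=\Phi(z,m),\qquad m'=G(z,m),\qquad m(t)\in\R^k .
\end{equation}
Here $\Phi$ and $G$ are $C^1$ on $X\times\R^k$, vanish at the origin and have derivatives bounded on bounded sets, and $\Phi$ takes values in a finite-dimensional subspace of $U$. The controller is \emph{static} if $k=0$. It \emph{stabilizes $B_R$} if, for some $\gamma'>\gamma$ and $C$, the closed loop solution is global and
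\[
|z(t)|_X+|m(t)|\le Ce^{-\gamma't}\times
\begin{cases}|z_0|_X+|m(0)|&\text{when this sum is small},\\ |z_0|_W&\text{when }z_0\in B_R,\ m(0)=0.\end{cases}
\]
For two controllers which stabilize $B_R$, with solutions $(z,u)$ and $(\tilde z,\tilde u)$ on $(0,\infty)$ starting from $z_0$ and from the zero internal state, we set
\begin{equation}\label{dist}
d_R=\sup_{0\ne z_0\in B_R}\frac{\|z-\tilde z\|+\|u-\tilde u\|}{|z_0|_W}+\|\partial_z\Phi(0)-\partial_z\tilde\Phi(0)\|_{L(V,U_0)} .
\end{equation}
We say that a family of controllers \emph{converges} to a given one if its members eventually stabilize $B_R$ and $d_R\to0$.

\begin{theorem}\label{T3}
Every controller which stabilizes $B_R$ is a limit of feedbacks of the form \eqref{form}.
\end{theorem}

Consequently the only obstacle to linear stabilization in the large is a lack of open loop controllability, in the following sense.
\begin{itemize}
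\item[(C)] {\it For all $R,\delta>0$ there are $T>0$ and a continuous map $B_R\to L^{16}(0,T;U_1)$, $z_0\mapsto u$, vanishing at $z_0=0$, such that the solution of \eqref{eq} exists on $[0,T]$ and $|z(T)|_X\le\delta$.}
\end{itemize}

\begin{theorem}\label{T4}
The conclusion of Theorem {\rm\ref{T1}} holds for $\Gamma$ if and only if {\rm(C)} holds. In that case the conclusion of Theorem {\rm\ref{T2}} holds too. In both, $F$ can be taken arbitrarily close in $L(V,U_0)$ to any static linear controller $F_0$ which stabilizes some ball, however small.
\end{theorem}

We verify (C) for $\Gamma=\partial\OO$ in Section 3.5. For smaller $\Gamma$, it is a version with parameters of the controllability problem of J.-L.~Lions (see \cite{CMS}), and we do not prove it here.

\section{Proofs}

Below, $\lambda>0$ is a small constant. Constants $C$ do not depend on $z_0\in B_R$ or on the small parameter $h$. In the weighted estimates they do not depend on $T$ either. We often use the inequality $[\kappa*f]\le\|\kappa\|_{L^1}[f]$, and also
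\begin{equation}\label{holder}
\sup|\kappa*f|\le C[f]\qquad\text{if }|\kappa(t)|\le t^{-a}e^{-\lambda t},\ \ 0\le a<15/16 .
\end{equation}

\subsection{Preliminary estimates}

\begin{lemma}\label{basic}
The integral $\int_0^tAe^{-(t-s)A}\Pi Dv(s)\,ds$ is bounded in $X$ by $C\sup|v|_{U_0}$, and in $W$ by $C[\,|v|_{U_1}]$. If $\|z\|+\|u\|\le M$ and $Q=Q(z,u)$, then
\[
\sup_t\Big|\int_0^te^{-(t-s)A}(\beta\hat z-\Pi\dv\hat Q)\,ds\Big|_W+\big[\,|\hat Q|_1\big]\le C_M(\|z\|+\|u\|).
\]
\end{lemma}

\begin{proof}
On $L^d_\sigma$, the map $\Pi D$ sends $U_0$ to $D(A^{3\ep})$, by \eqref{D}, and $U_1$ to $D(A^{3/20})$. Put $r_0=d/(2-10\ep)>1$. By duality and the embedding $H^{1-10\ep,d'}\subset L^{r_0'}$, the operator $A^{5\ep-1}\Pi\dv$ maps $L^{r_0}$ to $L^d$. Likewise $A^{-1/2}\Pi\dv$ is bounded on $L^d$. Therefore
\begin{equation}\label{kern}
\begin{aligned}
|Ae^{-tA}\Pi Dv|_X&\le Ct^{-1+\ep/2}e^{-\lambda t}|v|_{U_0},\\
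|Ae^{-tA}\Pi Dv|_W&\le Ct^{-17/20-4\ep}e^{-\lambda t}|v|_{U_1},\\
|e^{-tA}\Pi\dv f|_W&\le Ce^{-\lambda t}\min\{t^{-1+\ep}|f|_{r_0},\ t^{-1/2-4\ep}|f|_d\}.
\end{aligned}
\end{equation}
Split $u=u_0+u_1$. The terms of $\hat Q$ which do not contain $u_1$ are bounded in $L^{r_0}$ by $C_M(\|z\|+\sup|\hat u_0|_{U_0})$. The others are bounded in $L^d$ by $C_M|\hat u_1(t)|_{U_1}$. The lemma follows from \eqref{holder} and \eqref{kern}.
\end{proof}

We also need the \emph{disturbed} closed loop, in which $u=\Phi(z,m)+v$ and $m'=G(z,m)$, with $\|v\|<\infty$. The contraction principle on short intervals, based on \eqref{kern}, gives a unique maximal solution. It continues as long as $(z,m)$ stays bounded in $X\times\R^k$. It also gives the following \emph{finite time stability}. If a solution and its disturbance are bounded by $M$ on $[0,T]$, then small changes of the initial state and of $v$ change it in a Lipschitz way, with constants depending only on $M$, $T$ and the controller. For $v=0$, the right side of \eqref{eq} is a $C^1$ map into the extrapolation space $D(A^{5\ep-1})$. So the closed loop is a semilinear parabolic equation in the sense of \cite{H}. Its semiflow is $C^1$, and the principle of linearized stability applies. We write $\|m\|=\sup|\hat m|$.

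\begin{lemma}\label{iss}
Let $(\Phi,G)$ stabilize $B_R$ with rate $\gamma'$, and let $\gamma\le\beta<\gamma'$. There are $\varrho,C>0$ such that, if $z_0\in B_R$ and $|m(0)|+\|v\|\le\varrho$, the disturbed solution exists as long as $v$ is defined, and
\[
\|z-z^0\|+\|m-m^0\|+\|u-u^0\|\le C(|m(0)|+\|v\|).
\]
Here $(z^0,m^0,u^0)$ is the undisturbed solution starting from $(z_0,0)$.
\end{lemma}

\begin{proof}
The derivative of the semiflow at the origin has norm at most $Ce^{-\gamma't}$. Hence there are $\tau>0$ and a ball $K$ about the origin on which the time $\tau$ map has Lipschitz constant $\frac12e^{-\beta\tau}$. The undisturbed solutions are uniformly bounded, and lie in $\frac12K$ from a common time $j_0\tau$ on. Let $a_j$ be the distance between the two states at time $j\tau$. Finite time stability gives $a_j\le C(|m(0)|+\|v\|)$ for $j\le j_0$. For $j\ge j_0$, as long as the disturbed state at time $j\tau$ is in $K$, it gives
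\[
a_{j+1}\le\tfrac12e^{-\beta\tau}a_j+Ce^{-\beta j\tau}\|v\| .
\]
By induction $e^{\beta j\tau}a_j\le C(|m(0)|+\|v\|)$, and these states stay in $K$ if $\varrho$ is small. Finite time stability covers the intermediate times. The bound on $u-u^0$ follows because $\Phi$ is Lipschitz on bounded sets.
\end{proof}

All three approximation steps in the proof of Theorem \ref{T3} use the next lemma. In it, and in Section 3.3, we take $\gamma<\beta<\gamma'$, where $\gamma'$ is the rate of the controller being approximated.

\begin{lemma}\label{comp}
Let $(\Phi,G)$ stabilize $B_R$. Let $\Phi_h$ be static controllers, and let $m_h\in L(X,\R^k)$ tend to $0$ in $L(W,\R^k)$ as $h\to0$. For a solution on $[0,T]$ with $u=\Phi_h(z)$ and $z_0\in B_R$, put
\[
m=m_hz,\qquad v=u-\Phi(z,m),\qquad \NN=|z_0|_W+\|z\|+\|m\|+\|u\| .
\]
Assume that, for each $M$ and all small $h$, the bound $\NN\le M$ implies
\begin{equation}\label{crit}
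m'=G(z,m)\ \text{ on }[0,T],\qquad \|v\|\le o(1)\,\NN,
\end{equation}
uniformly in $T$ and $z_0$. Then $\Phi_h$ stabilizes $B_R$ for small $h$, and the first term of \eqref{dist} tends to $0$.
\end{lemma}

\begin{proof}
For the undisturbed solution, $\NN\le C_0|z_0|_W$ on $(0,\infty)$. Take $M=2C_0R$ and $z_0\ne0$. For fixed $h$ the input $u$ is continuous in $U_1$, so $\NN$ is a continuous function of $T$. As $T\to0$ it tends to a value at most $(C_0+o(1))|z_0|_W$. As long as $\NN\le2C_0|z_0|_W$, Lemma \ref{iss} and \eqref{crit} give
\[
\|z-z^0\|+\|m-m^0\|+\|u-u^0\|\le o(1)|z_0|_W ,
\]
and so $\NN\le\frac32C_0|z_0|_W$. Thus, for small $h$, the solution is global and these bounds hold on $(0,\infty)$. If $z_0$ is merely small in $X$, Lemma \ref{basic} gives $|z(1)|_W\le C_h|z_0|_X$, and we restart at $t=1$. So $\Phi_h$ stabilizes $B_R$ with rate $\beta>\gamma$.
\end{proof}

\subsection{Concentrated Stokes flows}

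Choose $x_0\in\Gamma$, and axes such that $e_d$ is the inner normal at $x_0$. Let $\omega$ be the unit ball centered at $3e_d$.

\begin{lemma}\label{stokes}
There are steady Stokes flows $S_j$, $j\ge1$, in $\R^d\setminus\{0\}$, homogeneous of degree $-d-j$, such that neither $(S_1\cdot\nabla)S_1$ nor any nontrivial linear combination of the $S_j$ is a gradient in $\omega$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the fundamental solution of the Laplacian, and put
\[
H_j=(\partial_1+\partial_d)\partial_d^{j+1}\mathcal E,\qquad S_j=x_1\nabla H_j-H_je_1 .
\]
Then $\nabla\cdot S_j=0$ and $\Delta S_j=2\nabla\partial_1H_j$. With $\operatorname{rot}v=\partial_1v_d-\partial_dv_1$, a direct computation gives
\[
\operatorname{rot}S_j=2\partial_dH_j,\qquad \operatorname{rot}\big((S_j\cdot\nabla)S_j\big)\big|_{x_1=0}=-2H_j\,\partial_1\partial_dH_j .
\]
On the positive $x_d$ axis, symmetry gives $H_j=\partial_d^{j+2}\mathcal E$ and $\partial_1\partial_dH_j=-\partial_d^{j+4}\mathcal E/(d-1)$. Neither vanishes, and the $\partial_dH_j$ are nonzero multiples of distinct powers of $x_d$.
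\end{proof}

For small $h$, the point $x_h=x_0-he_d$ is at distance $h$ from $\OO$, and $x_h+h\overline\omega\subset\OO$. Put $S_{j,h}(x)=h^{-1}S_j((x-x_h)/h)$. Away from $x_0$, this field is $O(h^d)$ with all its derivatives. Multiply its trace by a fixed cutoff in $C_c^\infty(\Gamma)$ equal to $1$ near $x_0$. The resulting flux is $O(h^d)$, and we remove it by subtracting a multiple of a fixed field in $C_c^\infty(\Gamma)$. This gives $g_{j,h}\in U$ with $Dg_{j,h}=S_{j,h}+O(h^d)$ in $C^1(\overline\OO)$. By scaling and interpolation,
\begin{equation}\label{cell}
|g_{j,h}|_{U_0}\le Ch^{-6\ep},\qquad |Dg_{j,h}|_r\le Ch^{d/r-1},\qquad |\Pi Dg_{j,h}|_W\le Ch^{-8\ep},
\end{equation}
for $1<r<\infty$. Signals will be carried by these flows with the amplitude
\[
\eta=h^{7\ep}.
\]
The input $\eta g_{j,h}$ is then small in $U_0$. Yet, inside the cell $x_h+h\omega$, its flow dominates any field bounded in $W$.

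\subsection{Proof of Theorem \ref{T3}}

We first store the internal state in the fluid. We then pass to polynomial feedbacks, and finally let the fluid evaluate the polynomials. When checking \eqref{crit}, we assume $\NN\le M$ and let constants depend on $M$. Note that $\hat z$ solves
\begin{equation}\label{hat}
\hat z'+A\hat z=A\Pi D\hat u+\beta\hat z-\Pi\dv\hat Q .
\end{equation}

\begin{lemma}\label{memory}
Every controller $(\Phi,G)$ which stabilizes $B_R$ is a limit of static controllers.
\end{lemma}

\begin{proof}
\emph{Step 1. Actuators and sensors.} For $c\in\R^k$ put $g_hc=\sum_{j\le k}c_jg_{j,h}$. Let $J=(I+h^2A)^{-1}$, and define $E:\R^k\to L^2_\sigma$ by
\[
Ec=h^{2-d/2}A^{1/2}J^2\Pi Dg_hc .
\]
By \eqref{cell}, $\|E\|\le C$ and $\|AE\|\le Ch^{-2}$. We claim that $|c|\le C|Ec|_2$. Lemma \ref{stokes} provides solenoidal $\theta_i\in C_c^\infty(\omega)$ with $\int S_j\cdot\theta_i=\delta_{ij}$. For $\theta_{i,h}=h^{1-d}\theta_i((\cdot-x_h)/h)$ we get
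\[
c_i+o(1)|c|=\ip{Dg_hc}{\theta_{i,h}}=\ip{J^2\Pi Dg_hc}{(I-\nu h^2\Delta)^2\theta_{i,h}} .
\]
The last test field has $L^2$ norm $O(h^{1-d/2})$ and is supported within $3h$ of $\partial\OO$. By Hardy's inequality the pairing is at most $C|Ec|_2$, which proves the claim.

We may therefore replace the $g_{j,h}$ by linear combinations with bounded coefficients so that $E^*E=I$. The bounds \eqref{cell} are preserved. Put $\psi_i=h^{4-d}J^4\Pi Dg_{i,h}$, and write $\ip z\psi$ for the vector of the $\ip z{\psi_i}$. Then
\begin{gather}
\ip{Ae^{-tA}\Pi Dg_hc}\psi=E^*e^{-tA}Ec,\qquad \ip{Dg_hc}{A\psi}=c,\label{coll}\\
|\psi_i|_{r'}+h|\nabla\psi_i|_{r'}+h^2|A\psi_i|_{r'}\le Ch^{3-d/r},\qquad1<r<\infty.\label{psi}
\end{gather}
For \eqref{psi} we used that $J$ and $h^2AJ$ are uniformly bounded on $L^{r'}_\sigma$. Define
\[
m_hz=\eta^{-1}h^{-2}\ip z\psi .
\]
Taking $r=d/(1-8\ep)$ in \eqref{psi} gives $|m_hz|\le Ch^\ep|z|_W$.

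\emph{Step 2. The feedback.} If $m=m_hz$ and $u=\Phi(z,m)+g_hc$, then \eqref{eq} and \eqref{coll} yield
\[
\eta h^2m'=(I+B(z))c+b(z),
\]
where, with $\Phi=\Phi(z,m_hz)$,
\begin{align*}
b(z)&=-\ip z{A\psi}+\ip{D\Phi}{A\psi}+\ip{Q(z,\Phi)}{\nabla\psi},\\
B(z)c&=\ip{(z+y_e)\otimes Ng_hc+Ng_hc\otimes(z+y_e)}{\nabla\psi}.
\end{align*}
By \eqref{cell} and \eqref{psi}, $|B(z)|\le Ch^{5\ep}(1+|z|_X)$. Let $\iota$ be a smooth compactly supported matrix function with $\iota(B)=(I+B)^{-1}$ for $|B|\le\frac12$. Set
\[
c(z)=\iota(B(z))\big(\eta h^2G(z,m_hz)-b(z)\big),\qquad \Phi_h(z)=\Phi(z,m_hz)+g_hc(z).
\]
This is a static controller. If $\NN\le M$ and $h$ is small, then $m'=G(z,m)$ exactly, and $v=g_hc$.

\emph{Step 3. The size of $c$.} Split
\[
\hat z=\xi+z_c,\qquad z_c(t)=\int_0^tAe^{-(t-s)A}\Pi Dg_h\hat c(s)\,ds .
\]
By \eqref{hat} and Lemma \ref{basic}, $\sup|\xi|_W\le C\NN$. Hence $\vartheta=\ip{z_c}\psi=\eta h^2\hat m-\ip\xi\psi$ satisfies $\sup|\vartheta|\le C\eta h^2\NN$. We show that
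\begin{equation}\label{mori}
\sup|\ip{z_c}{A\psi}|\le Ch^{-2}\sup|\vartheta| ,
\end{equation}
by the projection method of Mori and Zwanzig \cite{Z}.

Let $\zeta'+A\zeta=E\hat c$, $\zeta(0)=0$. By \eqref{coll}, $\vartheta=E^*\zeta$ and $\ip{z_c}{A\psi}=(AE)^*\zeta$. Put $P_\perp=I-EE^*$, $\Lambda=E^*AE$ and $Z=P_\perp AE$. Since the range of $E$ is a finite-dimensional subspace of $D(A)$, the compression $A_\perp=P_\perp AP_\perp$ is self-adjoint and positive definite on the range of $P_\perp$. The function $\zeta_\perp=P_\perp\zeta$ solves $\zeta_\perp'+A_\perp\zeta_\perp=-Z\vartheta$. Therefore
\[
(AE)^*\zeta=\Lambda\vartheta-\ell*\vartheta,\qquad \ell(t)=Z^*e^{-tA_\perp}Z\ge0 .
\]
Positivity of $A$ on the vectors $Ec-A_\perp^{-1}Zc$ gives $\int_0^\infty\ell=Z^*A_\perp^{-1}Z\le\Lambda$. Thus $\int_0^\infty|\ell|\le\operatorname{tr}\Lambda\le Ch^{-2}$, and \eqref{mori} follows.

By \eqref{psi}, the contributions of $\xi$, $D\hat\Phi$ and $\hat Q(z,\Phi)$ to $\hat b$ are at most $Ch^{8\ep}\NN$. With \eqref{mori}, this gives $\sup|\hat c|\le C\eta\NN$. Hence $\|v\|\le Ch^\ep\NN$ by \eqref{cell}, and Lemma \ref{comp} applies. Finally $|c'(0)z|\le Ch^{8\ep}|z|_W$, so $\Phi_h'(0)\to\partial_z\Phi(0)$ in $L(W,U_0)$.
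\end{proof}

By a \emph{polynomial} we mean a polynomial without constant term in finitely many variables $\ip z{\psi_j}$, $\psi_j\in\VV$. A \emph{polynomial controller} is a finite sum of polynomials multiplied by elements of $U$. Those of degree one are the feedbacks \eqref{form}.

\begin{lemma}\label{poly}
Every static controller $\Phi$ which stabilizes $B_R$ is a limit of polynomial controllers.
\end{lemma}

\begin{proof}
The space $X$ is isomorphic to a complemented subspace of $L^d$, so it has the approximation property. The compact embedding $W\to X$ is therefore a norm limit of finite rank operators $T_n$. Since $W$ is reflexive and $\VV$ separates its points, $\VV$ is dense in $W^*$. So we may take $T_nz=\sum_j\ip z{\psi_j}w_j$ with $\psi_j\in\VV$ and $w_j\in X$.

Let $U'\subset U$ be a finite-dimensional space containing the values of $\Phi$. The Weierstrass theorem in $C^1$ gives polynomial controllers $\Phi_n$ with values in $U'$ such that $|\Phi_n(z)-\Phi(T_nz)|_{U_0}\le|z|_W/n$ on $B_n$. Thus
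\begin{equation}\label{weier}
|\Phi_n(z)-\Phi(z)|_{U_0}\le o(1)|z|_W\quad\text{on bounded sets of }W.
\end{equation}
For $u=\Phi_n(z)$, equivalence of norms on $U'$ gives $[\,|\hat u|_{U_1}]\le C\NN$. Then $\sup|\hat z|_W\le C\NN$ by Lemma \ref{basic}. So \eqref{weier} implies \eqref{crit}, with $k=0$. It also implies the convergence of the derivatives at $0$.
\end{proof}

The next lemma is the main step. By Lemma \ref{stokes}, there is a solenoidal $\psi\in C_c^\infty(\omega)$ with $\int S_1\otimes S_1:\nabla\psi=1$. We now write $g_h=g_{1,h}$, as constructed in Section 3.2, and $\psi_h=h^{3-d}\psi((\cdot-x_h)/h)\in\VV$.

\begin{lemma}\label{square}
Let $\Phi$ be a static controller which stabilizes $B_R$, let $P$ be a polynomial, and let $0\ne g\in U$. Then, as $h\to0$, the controllers
\[
\Phi_h(z)=\Phi(z)-P(z)^2g+\eta P(z)g_h+\eta^{-2}\ip z{A\psi_h}\,g
\]
converge to $\Phi$.
\end{lemma}

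\begin{proof}
We have $A^j\psi_h=(-\nu\Delta)^j\psi_h$. Use this for $t\le h^2$, and analyticity for $t\ge h^2$. For $\chi(t)=Ae^{-tA}\psi_h$ and $1<r<\infty$ we obtain
\begin{equation}\label{chi}
|\chi(t)|_{r'}+(t+h^2)^{1/2}|\nabla\chi(t)|_{r'}+(t+h^2)|A\chi(t)|_{r'}\le\frac{Ch^{3-d/r}e^{-\lambda t}}{t+h^2}.
\end{equation}
In particular $\eta^{-2}|A\psi_h|_{6/5}\le Ch^{1/2-14\ep}$. Since $V\subset L^6$ and $\eta|g_h|_{U_0}\le Ch^\ep$, we get $\Phi_h'(0)\to\Phi'(0)$ in $L(V,U_0)$.

It remains to check \eqref{crit}. Along a solution put
\[
c=P(z),\qquad e=\eta^{-2}\ip z{A\psi_h}-c^2,\qquad\text{so that}\quad v=\eta cg_h+eg .
\]
The first term of $v$ has norm at most $Ch^\ep\NN$. We must show that $[\hat e]\le o(1)\NN$. The identity $eg=u-\Phi(z)-\eta cg_h$, together with \eqref{test} and Lemma \ref{basic}, gives the preliminary bounds
\begin{equation}\label{crude}
[\hat e]+\sup|\hat c|+[\hat c']\le C\NN ,
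\end{equation}
where $\hat c'$ is the derivative of $\hat c$.

\emph{Step 1. Removal of the steady response of the cell.} Let $\varphi_h=\Pi Dg_h$ and $\xi=\hat z-\eta\hat c\varphi_h$. By \eqref{hat},
\begin{equation}\label{xi}
\xi'+A\xi=A\Pi D(\hat\Phi+\hat eg)+(\beta\hat z-\eta\hat c'\varphi_h)-\Pi\dv\hat Q,\qquad \xi(0)=z_0-\eta c(0)\varphi_h .
\end{equation}
By \eqref{cell}, $|e^{-tA}\varphi_h|_W\le Ce^{-\lambda t}\min\{h^{-8\ep},t^{-4\ep}\}$. Since $64\ep<1$, we deduce from Lemma \ref{basic}, \eqref{holder} and \eqref{crude} that
\[
\sup|\xi|_W\le Ch^{-\ep}\NN,\qquad \big[\,|\xi|_W\big]\le C\NN .
\]
From now on let $r=d/(1-8\ep)$, and write
\[
\hat y=\eta\hat c\,Dg_h+(\xi+N\hat\Phi)+\hat e\,Ng .
\]
The first two summands are bounded in $L^r$ by $Ch^{-\ep}\NN$ at all times. The last two satisfy $[\,|\cdot|_r]\le C\NN$. By \eqref{bern}, the tensors $Ng\otimes Ng$ and $Nu\otimes Nu$ do not contribute to $\Pi\dv$. So in \eqref{xi} we may replace $\hat Q$ by
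\begin{equation}\label{Qsplit}
\eta^2f\,Dg_h\otimes Dg_h+\mathcal R,\qquad f=c\hat c,\qquad \big[\,|\mathcal R|_{r/2}\big]\le Ch^{-\ep}\NN .
\end{equation}

\emph{Step 2. The measurement.} By \eqref{test}, $\ip{\varphi_h}{A\psi_h}=0$, and hence $\ip{\hat z}{A\psi_h}=\ip\xi{A\psi_h}$. Pairing the Duhamel formula for \eqref{xi} with $A\psi_h$ gives
\begin{align*}
\ip{\hat z(t)}{A\psi_h}={}&\eta^2(\kappa*f)(t)+\ip{\xi(0)}{\chi(t)}+\int_0^t\ip{D(\hat\Phi+\hat eg)(s)}{A\chi(t-s)}\,ds\\
&+\int_0^t\ip{(\beta\hat z-\eta\hat c'\varphi_h)(s)}{\chi(t-s)}\,ds+\int_0^t\ip{\mathcal R(s)}{\nabla\chi(t-s)}\,ds,
\end{align*}
where $\kappa(t)=\ip{Dg_h\otimes Dg_h}{\nabla\chi(t)}$. We estimate the last four terms by \eqref{chi}, with the exponents $r$, $6$, $d$ and $r/2$ respectively. Their norms $[\,\cdot\,]$ are at most $C\NN$ times
\[
h^{-\ep}h^{8\ep+1/8},\qquad h^{1/2},\qquad h^2|\log h|,\qquad h^{-\ep}h^{16\ep}.
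\]
Since $\ep<1/64$, each of these is $o(h^{14\ep})=o(\eta^2)$. It follows that
\[
[\hat e]\le[\kappa*f-f]+o(1)\NN .
\]
By \eqref{cell} and \eqref{chi}, $|\kappa(t)|\le Ch(t+h^2)^{-3/2}$. Also $\int_0^\infty\chi=\psi_h$, so
\[
\int_0^\infty\kappa=\ip{Dg_h\otimes Dg_h}{\nabla\psi_h}=1+o(1).
\]
Extend $f$ by zero to $t<0$. By \eqref{crude}, and allowing for the jump at $t=0$, we have $[f(\cdot-s)-f]\le Cs^{1/16}\NN$ for $s>0$. Therefore
\[
[\kappa*f-f]\le o(1)\NN+C\NN\int_0^\infty h(s+h^2)^{-3/2}s^{1/16}\,ds\le(o(1)+Ch^{1/8})\NN .
\]
This proves \eqref{crit}, and Lemma \ref{comp} applies.
\end{proof}

We can now prove Theorem \ref{T3}. Since $d_R$ satisfies the triangle inequality, Lemmas \ref{memory} and \ref{poly} reduce it to the case of a polynomial controller $\Phi$ which stabilizes $B_R$. We argue by induction on its degree $n\ge2$. A monomial of degree $n$ is a product $ab$ of two monomials of lower degree, and $4ab=(a+b)^2-(a-b)^2$. Hence
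\[
\Phi=\Phi_*+\sum_{i=1}^lP_i^2g_i,\qquad \deg\Phi_*\le n-1,\quad\deg P_i\le n-1 .
\]
Apply Lemma \ref{square} to these $l$ squares in turn, choosing each $h$ after the preceding ones. Each square is replaced by terms of degree at most $n-1$. So $\Phi$ is a limit of polynomial controllers of degree at most $n-1$, and the induction is complete.\qed

\subsection{Proof of Theorem \ref{T4}}

If the conclusion of Theorem \ref{T1} holds, the closed loop inputs satisfy (C). For the converse we start from the local result. It is known (see \cite{BT,F}), and we recall its proof in our setting.

\begin{lemma}\label{local}
Some static linear controller $F_0$ stabilizes a ball $B_\rho$, $\rho>0$.
\end{lemma}

\begin{proof}
Write the linearization of \eqref{eq} as $z'+\mathcal Az=\mathcal Bu$. The Oseen operator $\mathcal A$ is sectorial with compact resolvent. Let $\mathcal P$ be its spectral projection for the finitely many eigenvalues with real part at most $\gamma+1$. If $\varphi$ is an eigenfunction of $\mathcal A^*$ with pressure $\pi$, Green's formula gives
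\[
\ip{\mathcal Bu}\varphi=\int_{\partial\OO}u\cdot(\pi n-\nu\partial_n\varphi).
\]
Suppose this vanishes for all $u\in U$. After adding a constant to $\pi$, we have $\pi n=\nu\partial_n\varphi$ on $\Gamma$. Then $(\varphi,\pi)$, extended by zero across a piece of $\Gamma$, solves the adjoint system in a larger domain. By the theorem of Fabre and Lebeau \cite{FL}, a solution of a Stokes system with smooth lower order terms which vanishes on an open subset of a connected domain is zero. This contradiction verifies the Hautus condition on the range of $\mathcal P$. Finite-dimensional pole placement gives a real $F_0=K\mathcal P$ for which the block triangular operator $\mathcal A-\mathcal BF_0$ has its spectrum in $\{\operatorname{Re}>\gamma+1\}$. Linearized stability concludes the proof.
\end{proof}

\begin{lemma}\label{timer}
Assume {\rm(C)}. Let the static linear controller $F$ stabilize $B_\rho$, and let $R>\rho$. Then there is a controller which stabilizes $B_R$ and whose distance $d_\rho$ from $F$ is zero.
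\end{lemma}

\begin{proof}
Let $\SF(t)$ be the closed loop semiflow of $F$, with rate $\gamma'$, and let $\mathcal D\subset X$ be its basin of attraction. This set is open, and each of its compact subsets has a neighborhood on which $\SF(t)\to0$ uniformly, at rate $\gamma'$. We use inputs $u=Fz+v$.

\emph{Step 1. A family of open loop corrections.} We construct a continuous map $B_R\to L^{16}(0,T;U_1)$, $z_0\mapsto v_{z_0}$, which vanishes near $B_\rho$ and gives $z(T)\in\mathcal D$.

Let $\Delta(z)=\operatorname{dist}_X(z,B_\rho)$, and choose $\delta$ so that $K=B_R\cap\{\Delta\le3\delta\}\subset\mathcal D$. By Lemma \ref{basic}, the orbits $\SF(t)K$ lie in a ball $B_{R'}$ with $R'\ge R$. Apply (C) to $B_{R'}$ and subtract $Fz(t)$ from the resulting inputs. This gives a continuous family $v^0_z$, $z\in B_{R'}$, with $v^0_0=0$, which steers $z$ into $\mathcal D$ in a time $T_0$. Extend these functions of time by zero.

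Take continuous functions $s\in[0,1]$ and $\tau\in[0,\tau_*]$ of $\Delta(z_0)$ as follows: $s=0$ for $\Delta\le\delta$ and $s=1$ for $\Delta\ge2\delta$, while $\tau=\tau_*$ for $\Delta\le2\delta$ and $\tau=0$ for $\Delta\ge3\delta$. Set
\[
v_{z_0}(t)=s\,v^0_{\SF(\tau)z_0}(t-\tau),\qquad T=\tau_*+T_0 .
\]
If $s=1$, then $z(T)\in\mathcal D$ by construction. If $s<1$, then $\SF(\tau)z_0$ and $v_{z_0}$ are uniformly small for large $\tau_*$, and again $z(T)\in\mathcal D$.

\emph{Step 2. Finitely many parameters.} By compactness and finite time stability, there is $\delta_1>0$ with the following property. If $z_0\in B_R$, and $v$ is supported in $[0,T+1]$ and lies within $\delta_1$ of $v_{z_0}$ in $L^{16}(0,T+1;U_1)$, then
\begin{equation}\label{unif}
|z(t)|_X\le Ce^{-\gamma't},\qquad t\ge0 .
\end{equation}
Cover $B_R$ by finitely many small $L^2$ balls and take a smooth partition of unity. We obtain smooth functions $\ell_1,\dots,\ell_n:X\to[0,1]$ with bounded derivatives, which vanish in a neighborhood of $B_\rho$, and functions $v_i\in C_c^\infty((0,T);U')$, with $U'\subset U$ finite-dimensional, such that $\sum\ell_i(z_0)v_i$ is within $\delta_1/2$ of $v_{z_0}$ on $B_R$.

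Choose $\delta_2$ so small that, if $z_0\in B_R$ and $|z_0|_2\le\delta_2$, then $z_0\in\mathcal D$ and all $\ell_i$ vanish along $\SF(t)z_0$. Let $\theta(z)\in[0,1]$ be a smooth function of $|z|_2$, equal to $0$ for $|z|_2\le\delta_2/4$ and to $1$ for $|z|_2\ge\delta_2/2$.

\emph{Step 3. An autonomous clock.} Let $\mu>\gamma'$. Let $\alpha\ge0$ be smooth, positive on $[0,1)$ and zero on $[1,\infty)$, with $\int_0^1\alpha=\frac12$. For large $L$, consider the controller with internal state $m=(a,b,w_1,\dots,w_n)$ given by
\begin{gather*}
a'=-\mu a+L\theta(z)\alpha(b),\qquad b'=-\mu b+La,\qquad w_i'=-\mu w_i+L\theta(z)\alpha(b)\ell_i(z),\\
u=Fz+v,\qquad v=\sum_i\frac{w_i}a\,v_i\Big(-\frac{\log a}\mu\Big).
\end{gather*}
The coefficient of $w_i$ has compact support in $0<a<1$, and is extended by zero. Near the origin $\theta=0$ and $v=0$, so the local stability requirement holds. Now let $z_0\in B_R$ and $m(0)=0$.

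If $|z_0|_2\le\delta_2$, the solution is $z=\SF(t)z_0$ with $w=0$. Since $\theta(z)\le C|z|_X$, also $|a|+|b|\le C_Le^{-\gamma't}|z_0|_X$.

Let $|z_0|_2>\delta_2$. We always have $0\le w_i\le a$, so $v$ is bounded in $U_1$ independently of $L$. Hence $z(t)\to z_0$ in $X$ as $t\to0$, uniformly in $L$ and $z_0$, and $\theta(z)=1$ on a fixed initial interval. In the time variable $Lt$, the equations for $(a,b)$ converge to $\ddot b=\alpha(b)$, $a=\dot b$. This limit reaches $b=1$ in finite time, with $\dot b=1$. So $b$ reaches $1$ at a time $t_L=O(1/L)$, and $a(t_L)\to1$. The ratio $w_i(t_L)/a(t_L)$ is an average of $\ell_i(z(t))$ over $[0,t_L]$, so it tends to $\ell_i(z_0)$ uniformly.

After $t_L$, and while $b\ge1$, the ratios $w_i/a$ are constant and
\[
a=a(t_L)e^{-\mu(t-t_L)},\qquad b=e^{-\mu(t-t_L)}\big(1+La(t_L)(t-t_L)\big).
\]
Choose $T_*>T+1$, independent of $L$, such that \eqref{unif} forces $\theta(z(t))=0$ for $t\ge T_*$. For large $L$ we have $b\ge1$ on $[t_L,T_*]$, and there
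\[
v(t)=\sum_i(\ell_i(z_0)+o(1))\,v_i(t+o(1)).
\]
Together with its bounded part on $[0,t_L]$, this input is within $\delta_1$ of $v_{z_0}$, and it vanishes on $[T+1,T_*]$. Continue it by zero. The resulting $z$ satisfies \eqref{unif}, so $\theta(z)=0$ after $T_*$ and the clock does not restart. By uniqueness this is the closed loop solution, and $m$ decays at rate $\gamma'$. Since $|z_0|_W$ is bounded below in this case, the controller stabilizes $B_R$.

Finally, if $z_0\in B_\rho$ and $L$ is large, then $\ell_i(z(t))=0$ on $[0,t_L]$. In both cases, therefore, $w=0$ and $u=Fz$ for all time. Also $\partial_z\Phi(0)=F$, so $d_\rho=0$.
\end{proof}

Assume (C), and let $F_0$ stabilize $B_\rho$, where we may take $\rho<\min\{1,R\}$. Lemma \ref{timer} and Theorem \ref{T3} give a feedback $F$ of the form \eqref{form} which stabilizes $B_R$, with $d_\rho(F,F_0)$ as small as we wish. For it $\|z\|+\sup|\hat u|_{U_1}\le C|z_0|_W$. Lemma \ref{basic} then bounds $\hat z$ in $W$, which proves \eqref{decay}.

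To obtain the conclusion of Theorem \ref{T2}, we iterate. Given $\kappa_0>0$, choose $F_1$ which stabilizes $B_1$, with $d_\rho(F_1,F_0)\le\kappa_0$. Suppose that $F_n$ stabilizes $B_n$, and let $\varrho_n,C_n$ be its constants in Lemma \ref{iss}, with $\beta=\gamma$. Put
\[
\delta_n=2^{-n}\min\{1,\varrho_n,C_n^{-1}\},\qquad
\kappa_n=\min\Big\{\frac{\kappa_{n-1}}2,\ \frac{\delta_n}{1+\|F_n\|_{L(X,U_0)}}\Big\}.
\]
By Lemma \ref{timer} and Theorem \ref{T3}, there is $F_{n+1}$ of the form \eqref{form} which stabilizes $B_{n+1}$ and satisfies $d_n(F_{n+1},F_n)\le\kappa_n$.

The $F_n$ converge in $L(V,U_0)$ to an operator within $2\kappa_0$ of $F_0$, which proves (a). Let $z_0\in B_{n_0}$, and let $(z_n,u_n)$, $n\ge n_0$, be the closed loop solutions. They form a Cauchy sequence, whose limit satisfies
\[
\|z-z_n\|+\|u-u_n\|\le2\kappa_n|z_0|_W\quad\text{on }(0,\infty).
\]
By \eqref{kern}, $(z,u)$ solves \eqref{eq}. Taking $n=n_0$ gives the estimate in (b). Moreover
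\[
\|u-F_nz\|\le\|u-u_n\|+\|F_n\|_{L(X,U_0)}\|z_n-z\|\le2\delta_n|z_0|_W .
\]
Since $\sum\delta_n<\infty$, we get $F_nz(t)\to u(t)$ in $U_0$ for almost every $t$. This proves (b).

Let $(\tilde z,\tilde u)$ be any solution on $[0,T]$ from $z_0$ with $\|\tilde u-F_n\tilde z\|=O(\delta_n)$. It is a disturbed closed loop solution for $F_n$, and its disturbance is below $\varrho_n$ for large $n$. Lemma \ref{iss} gives $\|\tilde z-z_n\|+\|\tilde u-u_n\|=O(2^{-n})$. Hence $(\tilde z,\tilde u)=(z,u)$, which proves (c).\qed

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

By Theorem \ref{T4}, it suffices to verify (C) for $\Gamma=\partial\OO$. We translate the fluid out of $\OO$, modify it there and bring it back.

First take $u=0$ for a short time $t_0$, common to all $z_0\in B_R$. By parabolic smoothing (see \cite{GM}), $z_1=z(t_0)$ is bounded in every $H^j$ and vanishes on $\partial\OO$. By interpolation it depends continuously on $z_0$ in $H^{10}$. It is zero if $z_0=0$.

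Solenoidal $H^{10}$ fields with zero flux through each boundary component have a bounded linear extension to solenoidal $H^{10}(\R^d)$ fields supported in a fixed ball $\mathsf B$ (see \cite{KMPT}). Let $\bar y_e$ and $\bar z_1$ be the extensions of $y_e$ and $z_1$. The field $\bar f=-\nu\Delta\bar y_e+(\bar y_e\cdot\nabla)\bar y_e$ equals $f_e$ in $\OO$, up to a gradient.

Take continuous functions $s_1,s_2\in[0,1]$ of $|z_1|_X$ as follows: $s_1=0$ at $0$ and $s_1=1$ on $[\delta/4,\infty)$, while $s_2=0$ on $[0,\delta/4]$ and $s_2=1$ on $[\delta/2,\infty)$. Choose $l$ with $(\OO-le_d)\cap\mathsf B=\emptyset$. Let $\alpha_1\in C_c^\infty(0,1)$ equal $1$ on $[\frac13,\frac23]$, and let $\alpha_2\in C_c^\infty(\frac13,\frac23)$ have integral $1$. For $0\le t\le\tau$ put $\mathsf x(t)=s_1\alpha_1(t/\tau)le_d$. Let $\bar Y$ solve the Navier--Stokes system in $\R^d$ with initial value $\bar y_e+\bar z_1$ and force
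\[
\bar f(x+\mathsf x(t))-s_2\tau^{-1}\alpha_2(t/\tau)\,\bar z_1(x).
\]
This force is bounded in $L^1(0,\tau;H^8)$, uniformly in $\tau\le1$ and $z_0$. So, for small $\tau$, the solution exists on $[0,\tau]$, is uniformly bounded in $H^8$, and depends continuously on $z_0$ in $C([0,\tau];H^6)$. Integrating the equation gives
\[
\bar Y(\tau)=\bar y_e+(1-s_2)\bar z_1+O(\tau)\quad\text{in }H^6 .
\]

For $x\in\OO$, set
\[
Y(t_0+t,x)=\bar Y(t,x-\mathsf x(t))+\mathsf x'(t).
\]
The acceleration $\mathsf x''$ is a gradient. The second part of the force is not seen in $\OO$, because $\mathsf x(t)=le_d$ whenever $s_2\alpha_2(t/\tau)\ne0$. Hence $Y$ solves \eqref{NS} with $u=(Y-y_e)|_{\partial\OO}$. This input depends continuously on $z_0$ in $C([t_0,t_0+\tau];U_1)$. If $z_0=0$, then $\mathsf x=0$, $\bar Y=\bar y_e$ and $u=0$. Finally $|z(t_0+\tau)|_X\le\delta/2+O(\tau)\le\delta$ for small $\tau$. This is (C).\qed

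\section{Global stabilization of the Poiseuille flow in a channel}

Let $\OO=\mathbb T^{d-1}\times(0,1)$, $d=2,3$, with arbitrary periods and periodic pressure. A constant force $f_e=ae_1$ sustains the laminar flow
\[
y_e=\frac a{2\nu}\,x_d(1-x_d)\,e_1 .
\]
The control acts on the two walls $x_d=0$ and $x_d=1$.

\begin{theorem}\label{T5}
For all $\nu>0$ and $a\in\R$, the conclusions of Theorems {\rm\ref{T1}} and {\rm\ref{T2}} hold for this flow.
\end{theorem}

\begin{proof}
The closure of $\OO$ is a compact flat manifold with smooth boundary. The facts recalled in Section 2.1 are proved by localization and hold unchanged. The ambient space $\R^d$ entered the argument at two places only.

In Section 3.2, replace $S_{j,h}$ and its pressure by the sums of their translates over the period lattice. The sums converge, since $S_j$ has degree at most $-d-1$. In a period cell centered at $x_0$, the added terms are $O(h^d)$ with all derivatives. So \eqref{cell} and the limits used in Lemmas \ref{memory} and \ref{square} are unaffected.

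In Section 3.5, replace $\R^d$ by $\mathbb T^{d-1}\times\R$, and $\mathsf B$ by a bounded slab. The extension exists because $y_e$ and $z_1$ vanish on the walls. The translation is in the direction $e_d$, so $\mathsf x''$ is the gradient of a periodic function.
\end{proof}

\begin{remark}
At arbitrary Reynolds number, the wall feedbacks of \cite{B,K,VK} are designed for the linearized channel flow. The global result of \cite{BLK} requires a small Reynolds number. The linear law of \cite{S} is global, but uses a force distributed over the channel to make the perturbation energy decrease monotonically. For wall actuation, the same approach was used in \cite{HJS} to limit the growth of that energy. Theorem \ref{T5} allows transient growth, and in return linear feedback at the walls restores the laminar flow from every initial state in $W$.
\end{remark}

\end{document}
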